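\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\db}{\bar{\partial}}
\newcommand{\dd}{\partial}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\n}{\nabla}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}

\title[Pluriclosed Solitons and Breathers]{Pluriclosed Solitons and Breathers on Compact Complex Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

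\begin{document}

\begin{abstract}
We prove a volume estimate which forces a pluriclosed flow shrinking to a point at the Type I rate to be Hermitian-symplectic.
Using it, we show that on any compact complex manifold, pluriclosed solitons with non-zero constant and non-steady breathers are K\"ahler-Ricci solitons, with no assumption on the torsion class.
We also show that Type I extinction occurs only on Fano manifolds, and that Type I ancient solutions are K\"ahler whenever $c_1^n\neq0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The pluriclosed flow of Streets and Tian \cite{ST10} is the equation
\begin{align}\label{eq-flow}
\dd_t\omega=-\rho^{1,1}(\omega)
\end{align}
for Hermitian metrics with $\dd\db\omega=0$, where $\rho$ is the Bismut Ricci form.
Its simplest self-similar solutions come from Bismut Einstein metrics, defined by $\rho^{1,1}=\lambda\omega$.
Ye \cite{Ye} proved that on a compact manifold these are K\"ahler Einstein when $\lambda\neq0$.
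We extend this theorem to all solutions which return to themselves up to a biholomorphism and a non-trivial scaling.

We begin with the two notions of self-similarity that will be used.
\begin{definition}
A pluriclosed metric $\omega$ is a \emph{pluriclosed soliton} with constant $\lambda$ if
\begin{align*}
\rho^{1,1}(\omega)+\mathcal L_X\omega=\lambda\omega
\end{align*}
for a real holomorphic vector field $X$.
A solution to \eqref{eq-flow} on $[t_1,t_2]$, $t_1<t_2$, is a \emph{breather} with factor $c>0$ if $\omega(t_2)=c\,\psi^*\omega(t_1)$ for a biholomorphism $\psi$.
It is shrinking, steady or expanding according as $c<1$, $c=1$ or $c>1$.
\end{definition}
A soliton generates the solution $(1-\lambda t)\psi_t^*\omega$, where $\psi_t$ is the flow of $(1-\lambda t)^{-1}X$.
So every soliton gives a breather.

Expanding breathers are Einstein and torsion free by the entropy formula in \cite[Corollary 6.11]{ST13}.
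The shrinking entropy is not known to be monotone, and the shrinking case has been treated under extra hypotheses.
Streets \cite{S19} proved that shrinking solitons are K\"ahler on compact surfaces and on compact K\"ahler manifolds.
Li and Ye \cite{LY} proved that a compact pluriclosed soliton is K\"ahler if
\begin{align}\label{eq-class}
[\dd\omega]=0\in H^{2,1}_{\db}(M).
\end{align}
They also state a rigidity theorem for \emph{gradient} shrinking solitons of the generalized Ricci flow.
We do not use that statement, and our solitons are not assumed to be gradient.

The soliton equation gives $\mathcal L_X[\dd\omega]=\lambda[\dd\omega]$.
So \eqref{eq-class} is automatic when $X=0$ and $\lambda\ne0$.
But on a non-K\"ahler manifold a holomorphic vector field can act non-trivially on Dolbeault cohomology, which leaves the following question.
\begin{question}
Is every compact shrinking pluriclosed soliton K\"ahler?
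\end{question}
Our main theorem answers it in all dimensions.

\begin{theorem}\label{the-main}
The following hold on every compact complex manifold.

(a) A pluriclosed soliton with $\lambda\neq0$ is a gradient K\"ahler-Ricci soliton.

(b) If $\omega(t)$ is a breather with factor $c\neq1$, then each $\omega(t)$ is a gradient K\"ahler-Ricci soliton.

If $\lambda<0$ or $c>1$, the metrics are K\"ahler Einstein.
\end{theorem}
The case $X=0$ of (a) is Ye's theorem.
The steady case has to be excluded, because Hopf surfaces carry steady solitons \cite{S19,ZZ}.

The proof uses little of the self-similarity, and it applies to a larger class of solutions.
Let $\Omega$ and $T$ be the curvature and torsion of the Chern connection $\n$.
We call a solution on an interval contained in $(-\infty,0)$ \emph{Type I} if
\begin{align*}
K(\omega(t)):=\max_M\big(|\Omega|+|\n T|+|T|^2\big)\leq\frac{\Lambda}{|t|}
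\end{align*}
for some constant $\Lambda$.
Throughout, $M$ is compact and connected, of complex dimension $n\geq2$, and $V(\omega)=\int_M\omega^n$.
A Hermitian-symplectic (HS) form is a closed real $2$-form with positive $(1,1)$-part.

\begin{theorem}\label{the-extinct}
Let $\omega(t)$, $t\in[-1,0)$, be a Type I solution with $\liminf_{t\to0}\diam(M,\omega(t))=0$.
Then $M$ is Fano, $\omega(t)$ is the $(1,1)$-part of a HS form in the class $2\pi|t|c_1(M)$, and $|t|\max_M|T|^2\to0$ as $t\to0$.
\end{theorem}

\begin{theorem}\label{the-ancient}
Let $\omega(t)$, $t\in(-\infty,-1]$, be a Type I solution.

(a) If $c_1(M)^n\neq0$, then $M$ is Fano and $\omega(t)$ is K\"ahler for all $t$.

(b) If $c_1(M)^n=0$, then $V(\omega(t))\leq C|t|^{n-1}(\log|t|)^{2n^2}$ for $t\leq-e$.
\end{theorem}

Examples in Section \ref{sec-examples} show that the exponent $n-1$ is optimal, and that (a) is false without the Type I condition.
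We do not know whether the logarithm in (b) is needed, or whether the Type I condition can be removed from Theorem \ref{the-extinct}.
For extinction of the K\"ahler-Ricci flow, see \cite{Song,TZ}.
For pluriclosed flow on a manifold already known to be K\"ahler, see \cite{ASU} and the recent existence theorem of Streets \cite{S26}.
In our theorems the existence of a K\"ahler metric is part of the conclusion.

The new step is to prove \eqref{eq-class}.
We add up the normalized metrics over a logarithmic time interval of length $L$, and show that the volume of the sum is at most polynomial in $L$.
This is in the spirit of Gromov's volume bound for iterated graphs on K\"ahler manifolds \cite{Gro}, but here the forms are not closed and an error term has to be absorbed.
The class $[\dd\omega]$ is rescaled by $e^{L}$ over the same interval, so it must vanish.
After that we use the torsion potential estimate of Streets \cite{S16}, as in \cite{S19,LY}.

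The paper is arranged as follows.
Section \ref{sec-pre} fixes notation and records known results.
Section \ref{sec-calc} contains two lemmas on $2$-forms.
In Section \ref{sec-vol} we prove the volume estimate and construct HS forms.
Section \ref{sec-main} proves Theorem \ref{the-main}, and Section \ref{sec-typeI} proves Theorems \ref{the-extinct} and \ref{the-ancient}.
The calculations for one example are in the appendix.

\section{Preliminary}\label{sec-pre}

\subsection{Bismut Ricci form}
We follow the conventions of \cite{Ye}.
Thus
\begin{align*}
\omega=\I g_{i\bar j}dz^i\wedge d\bar z^j,\qquad
T_{ij\bar k}=\dd_ig_{j\bar k}-\dd_jg_{i\bar k},\qquad
\eta=g^{\bar kj}T_{ij\bar k}dz^i,
\end{align*}
and the Bismut Ricci form is
\begin{align}\label{eq-rho}
\rho=-\I\dd\db\log\det g-\I\,d(\eta-\bar\eta).
\end{align}
It is real and closed, it represents $2\pi c_1(M)$, and $\rho(c\,\psi^*\omega)=\psi^*\rho(\omega)$ for constants $c>0$ and biholomorphisms $\psi$.
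We write $r=\tr_\omega\rho^{1,1}$.
Splitting $d\rho=0$ by bidegree gives
\begin{align}\label{eq-drho}
\dd\rho^{1,1}=-d\rho^{2,0}.
\end{align}
For two metrics $\omega,\omega'$, formula \eqref{eq-rho} gives $\rho(\omega')-\rho(\omega)=d\,a(\omega,\omega')$, where
\begin{align}\label{eq-trans}
a(\omega,\omega')=-\I(\eta'-\bar\eta')+\I(\eta-\bar\eta)+\frac{\I}{2}(\dd-\db)\log\frac{\omega'^n}{\omega^n}
\end{align}
is a global real $1$-form.

Write $\rho^{1,1}=\I P_{i\bar j}dz^i\wedge d\bar z^j$ and $\rho^{2,0}=\frac{\I}{2}\phi_{ij}dz^i\wedge dz^j$.
For a pluriclosed metric,
\begin{align}\label{eq-PSQ}
P=S-Q,\qquad \phi_{ij}=g^{\bar kl}\n_lT_{ij\bar k},
\end{align}
where $S_{i\bar j}=g^{\bar qp}\Omega_{p\bar qi\bar j}$ and $Q_{i\bar j}=g^{\bar qp}g^{\bar ts}T_{is\bar q}\overline{T_{jt\bar p}}\geq0$.
See \cite{ST10} for the first identity and \cite{GFJS} or \cite[Lemma 5.1]{Ye} for the second.

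\subsection{Regularity of the flow}\label{sec-reg}
We use the following results of Streets and Tian \cite{ST10,ST11}.
The solution with initial metric $\omega_0$ is unique and exists at least for $0\le t\le c_n/K(\omega_0)$.
On this interval it satisfies $|\n^k\Omega|+|\n^{k+1}T|\leq C_kK(\omega_0)t^{-k/2}$.
In particular, a solution can be continued as long as $K$ stays bounded.
It follows that a Type I solution satisfies
\begin{align}\label{eq-shi}
|\n^k\Omega|+|\n^{k+1}T|\leq C(n,k,\Lambda)|t|^{-1-k/2}
\end{align}
at each time $t$ for which it is defined on $[2t,t]$.

Let $H$ be the torsion $3$-form of the Bismut connection, $H^2_{ab}=H_{apq}H_b^{\ pq}$, and $\theta$ the Lee form.
Both $H$ and $\theta$ are linear in $T$.
By \cite[Theorem 6.5]{ST13}, the Riemannian metric evolves by
\begin{align}\label{eq-riem}
\dd_tg=-\Ric+\tfrac14H^2-\tfrac12\mathcal L_{\theta^\sharp}g,
\end{align}
and $(g,H)$ solves the generalized Ricci flow after a family of diffeomorphisms and a linear change of time.

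\subsection{Torsion potentials}
A \emph{torsion potential} of $\omega$ is a $(2,0)$-form $\beta$ with $\db\beta=-\dd\omega$.
Two of them differ by a holomorphic $2$-form.
The form $F=\omega+\beta+\bar\beta$ is HS exactly when $d\beta=-\dd\omega$.

Along \eqref{eq-flow} we always evolve $\beta$ by $\dd_t\beta=-\rho^{2,0}$, forwards and backwards in time.
Then $\dd_tF=-\rho$, and by \eqref{eq-drho} the form $\dd\omega+d\beta$ is independent of $t$.
So both of the conditions above are preserved.

Write $\beta=\frac{\I}{2}b_{ij}dz^i\wedge dz^j$ and let $|\beta|$ be the norm of $b$.
This norm does not change when $\omega$ and $\beta$ are multiplied by the same positive constant.
The next lemma is due to Streets \cite{S16}; we include the short proof.

\begin{lemma}\label{lem-max}
Let $\beta(t)$ be a torsion potential along \eqref{eq-flow}, and set $m(t)=\max_M|\beta(t)|^2$.
Then $m$ is non-increasing.
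If $m(t_1)=m(t_2)$ for some $t_1<t_2$, then $\omega(t)$ is K\"ahler on $[t_1,t_2]$.
\end{lemma}
\begin{proof}
Let $\Delta=g^{\bar qp}\n_p\n_{\bar q}$.
The equation $\db\beta=-\dd\omega$ reads $\n_{\bar k}b_{ij}=-T_{ij\bar k}$.
So \eqref{eq-PSQ} gives $\dd_tb=-\phi=\Delta b$.
For a Hermitian tensor $A$ with eigenvalues $A_i$, set $A(b,b)=\sum_{i,j}(A_i+A_j)|b_{ij}|^2$ in a unitary eigenframe.
From $\dd_tg_{i\bar j}=-P_{i\bar j}$ and the Bochner formula \cite[Theorem 4.1]{Ye}, we get
\begin{align*}
\dd_t|b|^2&=2\operatorname{Re}(\Delta b,b)+P(b,b),\\
\Delta|b|^2&=2\operatorname{Re}(\Delta b,b)+|\n b|^2+|\nb b|^2+S(b,b).
\end{align*}
Hence
\begin{align*}
(\dd_t-\Delta)|b|^2=-|\n b|^2-|T|^2-Q(b,b)\leq-|T|^2.
\end{align*}
The maximum principle shows that $m$ is non-increasing.
If $m(t_1)=m(t_2)$, the strong maximum principle shows that $|b|^2$ is constant on $M\times[t_1,t_2]$.
Thus $T=0$ there.
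\end{proof}

\section{Some Calculation Results on 2-Forms}\label{sec-calc}
This section contains two elementary facts used in the volume estimate.
The first is well known.

\begin{lemma}\label{lem-pos}
Let $F=\omega+\beta+\bar\beta$, where $\omega$ is a Hermitian metric and $\beta$ is any $(2,0)$-form.
Then
\begin{align*}
\omega^n\leq F^n\leq C_n(1+|\beta|_\omega)^n\omega^n.
\end{align*}
\end{lemma}
\begin{proof}
The upper bound is clear.
By bidegree,
\begin{align*}
F^n=\sum_{0\le 2j\leq n}\frac{n!}{(n-2j)!\,j!\,j!}\,\beta^j\wedge\bar\beta^j\wedge\omega^{n-2j}.
\end{align*}
Since $\beta^j$ has bidegree $(2j,0)$, the $j$-th term is a positive multiple of $|\beta^j|^2\omega^n$.
The term $j=0$ is $\omega^n$.
\end{proof}

\begin{lemma}\label{lem-stokes}
Let $B$ be a real $2$-form, $A$ a real $1$-form and $\chi$ a Hermitian metric.
With all norms taken with respect to $\chi$,
\begin{align*}
\Big|\int_M(B+dA)^n-\int_MB^n\Big|\leq C_n\max_M\Big(|A|\,|dB|\,(|B|+|dA|)^{n-2}\Big)V(\chi).
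\end{align*}
\end{lemma}
\begin{proof}
By Stokes' theorem,
\begin{align*}
\frac{d}{du}\int_M(B+u\,dA)^n&=n\int_MdA\wedge(B+u\,dA)^{n-1}\\
&=n(n-1)\int_MA\wedge dB\wedge(B+u\,dA)^{n-2}.
\end{align*}
Now integrate over $u\in[0,1]$.
\end{proof}

\section{A Volume Estimate}\label{sec-vol}
Here we bound the volume of a metric which dominates a whole segment of the normalized flow.
We then use this bound to produce HS forms.

\subsection{The estimate}
\begin{prop}\label{prop-vol}
Let $L\geq1$ and $\varepsilon\in\{1,-1\}$.
Let $\omega_s$, $0\leq s\leq L$, be a smooth family of Hermitian metrics with
\begin{align*}
\dd_s\omega_s=-\omega_s+\varepsilon\rho_s^{1,1},\qquad
|T_s|_{\omega_s}+|\rho_s|_{\omega_s}+|dr_s|_{\omega_s}\leq\Lambda.
\end{align*}
Then there is a constant $C=C(n,\Lambda)$ with the following properties.

(a) There is a Hermitian metric $\chi$ with $\omega_s\leq C\chi$ for all $s$ and $V(\chi)\leq CL^{2n^2}V(\omega_0)$.

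(b) If $\varepsilon=1$, then $V(\omega_L)\leq(2\pi c_1(M))^n+Ce^{-L}L^{2n^2}V(\omega_0)$.
\end{prop}
\begin{proof}
Let $N\geq L$ be a number to be chosen, and set
\begin{align*}
\chi=N\omega_0+\int_0^L\omega_s\,ds.
\end{align*}
Norms without a subscript refer to $\chi$.
Constants depend only on $n$ and $\Lambda$, and in particular not on $N$.

{\bf Step 1.}
Since $|\dd_s\omega_s|_{\omega_s}\leq C$, we have $\omega_s\leq C\omega_u$ whenever $|s-u|\leq1$.
As $L\geq1$, this gives $\omega_s\leq C\chi$.
We also have $N\omega_0\leq\chi$.
So every $p$-form $\alpha$ satisfies
\begin{align}\label{eq-norms}
|\alpha|\leq C|\alpha|_{\omega_s},\qquad|\alpha|\leq N^{-p/2}|\alpha|_{\omega_0}.
\end{align}
Let $a_s=a(\omega_0,\omega_s)$ be the form in \eqref{eq-trans}.
The evolution equation gives
\begin{align*}
d\log\frac{\omega_s^n}{\omega_0^n}=\varepsilon\int_0^sdr_u\,du.
\end{align*}
Apply the first inequality of \eqref{eq-norms} to $\eta_u$, $dr_u$ and $\rho_u$, each with its own metric $\omega_u$.
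We obtain
\begin{align*}
|a_s|\leq CL,\qquad|da_s|=|\rho_s-\rho_0|\leq C.
\end{align*}

{\bf Step 2.}
Integrating the evolution equation shows that $\omega_s$ is the $(1,1)$-part of
\begin{align*}
e^{-s}\omega_0+\varepsilon\int_0^se^{u-s}\rho_u\,du=B_s+dA_s,
\end{align*}
where
\begin{align*}
B_s=e^{-s}\omega_0+\varepsilon(1-e^{-s})\rho_0,\qquad A_s=\varepsilon\int_0^se^{u-s}a_u\,du.
\end{align*}
By Step 1,
\begin{align}\label{eq-AsBs}
|B_s|_{\omega_0}\leq C,\qquad dB_s=e^{-s}d\omega_0,\qquad|A_s|\leq CL,\qquad|dA_s|\leq C.
\end{align}

{\bf Step 3.}
Set $B=N\omega_0+\int_0^LB_s\,ds$ and $A=\int_0^LA_s\,ds$.
Then $\chi$ is the $(1,1)$-part of $B+dA$.
Since $N\geq L$, we have $|B|_{\omega_0}\leq CN$, and therefore $\int_MB^n\leq CN^nV(\omega_0)$.
Moreover $dB=(N+1-e^{-L})d\omega_0$, and $|d\omega_0|_{\omega_0}\le C$.
So \eqref{eq-norms} and \eqref{eq-AsBs} give
\begin{align*}
|B|\leq C,\qquad|dB|\leq CN^{-1/2},\qquad|A|\leq CL^2,\qquad|dA|\leq CL.
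\end{align*}
The factor $N^{-1/2}$ appears because $dB$ is a $3$-form.
By Lemmas \ref{lem-pos} and \ref{lem-stokes},
\begin{align*}
V(\chi)\leq\int_M(B+dA)^n\leq CN^nV(\omega_0)+C_1L^nN^{-1/2}V(\chi)
\end{align*}
for some $C_1=C_1(n,\Lambda)\geq1$.
Choose $N=4C_1^2L^{2n}$.
Then the last term equals $\frac12V(\chi)$, and (a) follows.

{\bf Step 4.}
Let $\varepsilon=1$.
By \eqref{eq-norms} and \eqref{eq-AsBs}, we have $|A_L|\,|dB_L|\leq CLN^{-3/2}e^{-L}\leq Ce^{-L}$ and $|B_L|+|dA_L|\leq C$.
The same two lemmas give
\begin{align*}
V(\omega_L)\leq\int_M(B_L+dA_L)^n\leq\int_MB_L^n+Ce^{-L}V(\chi).
\end{align*}
Since $B_L=\rho_0+e^{-L}(\omega_0-\rho_0)$, we have $\int_MB_L^n\leq\int_M\rho_0^n+Ce^{-L}V(\omega_0)$.
Now (b) follows from (a).
\end{proof}

\subsection{Existence of Hermitian-symplectic forms}
\begin{theorem}\label{the-HS}
Let $\omega(t)$ be a solution to \eqref{eq-flow} on $[-1,0)$ or on $(0,1]$.
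Assume that
\begin{align}\label{eq-weak}
|t|\,|T|^2+|t|\,|\rho|+|t|^{3/2}|dr|\leq\Lambda
\end{align}
and
\begin{align}\label{eq-small}
\liminf_{t\to0}\;|t|^{1-n}\big|\log|t|\big|^{2n^2}V(\omega(t))=0.
\end{align}
Then each $\omega(t)$ is the $(1,1)$-part of a HS form.
In particular, \eqref{eq-class} holds.
\end{theorem}
\begin{proof}
Let $\sigma=\pm1$ be the sign of $t$, and put $\omega_*=\omega(\sigma)$.
We take adjoints, the Hodge star and the $L^2$ product $(\cdot,\cdot)_2$ with respect to $\omega_*$.

Let $D$ be the operator $d$ from $(2,0)$-forms to forms of type $(3,0)+(2,1)$.
Its symbol at a real covector $\xi\neq0$ is injective, because $\beta\mapsto\xi^{0,1}\wedge\beta$ is injective.
So $D^*D$ is elliptic and self-adjoint, with kernel $\ker D$.
Hence we can solve $D^*D\beta=-D^*\dd\omega_*$.
Then
\begin{align*}
h=\dd\omega_*+d\beta
\end{align*}
is smooth and orthogonal to the image of $D$.
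It suffices to prove that $h=0$.

By \eqref{eq-flow} and \eqref{eq-drho}, the form $\dd\omega(t)-\dd\omega_*$ lies in the image of $D$.
With $\zeta=*\bar h$, we therefore have for every $t$
\begin{align}\label{eq-pair}
(h,h)_2=(\dd\omega(t),h)_2=\int_M\dd\omega(t)\wedge\zeta.
\end{align}
Fix $t=\sigma e^{-L}$ with $L\geq1$, and define
\begin{align*}
\omega_s=\frac{\omega(e^st)}{e^s|t|},\qquad0\leq s\leq L.
\end{align*}
Then $\omega_0=\omega(t)/|t|$, $\omega_L=\omega_*$ and $\dd_s\omega_s=-\omega_s-\sigma\rho_s^{1,1}$.
By \eqref{eq-weak}, Proposition \ref{prop-vol} applies with a bound independent of $L$.
Let $\chi$ be the metric that it provides.
It dominates both $\omega_0$ and $\omega_*$ up to a uniform constant, so
\begin{align*}
|\dd\omega_0|_\chi\leq C,\qquad|\zeta|_\chi\leq C\max_M|\zeta|_{\omega_*}.
\end{align*}
Thus \eqref{eq-pair} gives
\begin{align*}
(h,h)_2=|t|\int_M\dd\omega_0\wedge\zeta\leq C|t|\,V(\chi)\leq C|t|^{1-n}L^{2n^2}V(\omega(t)),
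\end{align*}
with $C$ independent of $t$.
By \eqref{eq-small}, we conclude that $h=0$.
\end{proof}

\section{Solitons and Breathers on Compact Complex Manifolds}\label{sec-main}
We first show that a non-steady breather has a torsion potential, and then choose the smallest one.

\subsection{An observation on breathers}
We extend a breather periodically, as is done for Ricci flow in \cite{LZ}.

\begin{prop}\label{prop-breather}
If $\omega(t)$ is a breather with factor $c\neq1$, then each $\omega(t)$ has a torsion potential.
\end{prop}
\begin{proof}
Since $c\neq1$, we can translate time so that $t_2=ct_1$.
Then $0\notin[t_1,t_2]$, and after a parabolic rescaling $|t_1|=1$.
Define
\begin{align*}
\omega(c^kt)=c^k(\psi^k)^*\omega(t),\qquad t\in[t_1,t_2],\quad k\in\mathbb Z.
\end{align*}
Each piece solves \eqref{eq-flow}, and adjacent pieces agree at their common endpoint.
They join smoothly, because the equation expresses all time derivatives through space derivatives.
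We obtain a solution on $(-\infty,0)$ if $c<1$, and on $(0,\infty)$ if $c>1$.

The maximum over $M$ of the left side of \eqref{eq-weak} is invariant under $t\mapsto ct$, and so is $|t|^{-n}V(\omega(t))$.
Both are therefore bounded.
So \eqref{eq-weak} and \eqref{eq-small} hold, and Theorem \ref{the-HS} applies.
\end{proof}

\subsection{Proof of Theorem \ref{the-main}}
\begin{proof}[Proof of Theorem \ref{the-main}]
A soliton with $\lambda\neq0$ generates a breather with factor $1-\lambda t_2\neq1$ on a short interval $[0,t_2]$.
So it is enough to prove (b).

For a pluriclosed metric $\omega$ which has a torsion potential, define
\begin{align*}
\mu(\omega)=\min\Big\{\max_M|\beta|^2_\omega:\ \beta\text{ is a torsion potential of }\omega\Big\}.
\end{align*}
The minimum is attained, since the potentials form an affine space over the finite dimensional space of holomorphic $2$-forms.
The map $\beta\mapsto c\,\psi^*\beta$ is a bijection from the potentials of $\omega$ to those of $c\,\psi^*\omega$, and it preserves the maximum of the norm.
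Together with Proposition \ref{prop-breather}, this shows that $\mu(\omega(t_1))$ and $\mu(\omega(t_2))$ are defined and equal.

Choose a minimizing potential at time $t_1$ and evolve it.
By Lemma \ref{lem-max},
\begin{align*}
\mu(\omega(t_2))\leq m(t_2)\leq m(t_1)=\mu(\omega(t_1)).
\end{align*}
So $m(t_1)=m(t_2)$, and the same lemma shows that $\omega(t)$ is K\"ahler on $[t_1,t_2]$.

Thus $\omega(t)$ is a breather of the K\"ahler-Ricci flow.
By Perelman \cite[\S\S2--3]{Per}, a shrinking Ricci breather on a closed manifold is a gradient soliton, and an expanding one is Einstein.
The theorem follows.
\end{proof}

\section{The Case of Type I Solutions}\label{sec-typeI}
Without self-similarity, we apply Lemma \ref{lem-max} to limits of rescaled solutions.

\subsection{Three lemmas}
The first lemma adapts Hamilton's distance estimate.

\begin{lemma}\label{lem-diam}
For a Type I solution and $t<t'<0$,
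\begin{align*}
\diam(M,\omega(t))\leq\diam(M,\omega(t'))+C(n,\Lambda)\sqrt{|t|}.
\end{align*}
\end{lemma}
\begin{proof}
The Levi-Civita and Chern connections differ by a tensor linear in $T$.
So the Riemannian curvature is bounded by $C/|t|$, and $|\theta|\leq C|t|^{-1/2}$.
If $\Ric\leq k g$ with $k>0$, the second variation formula gives $\int_\gamma\Ric(\gamma',\gamma')\leq C_n\sqrt k$ along every minimizing unit speed geodesic $\gamma$ (see \cite[\S17]{Ham1} or \cite[Lemma 8.3]{Per}).
Also, $\int_\gamma(\mathcal L_{\theta^\sharp}g)(\gamma',\gamma')$ is twice the difference of the values of $\theta(\gamma')$ at the endpoints.
Since $H^2\geq0$, equation \eqref{eq-riem} shows that the distance between two fixed points has time derivative at least $-C|t|^{-1/2}$ almost everywhere.
The distance is locally Lipschitz in time, so we can integrate.
\end{proof}

\begin{lemma}\label{lem-compact}
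Let $\omega(t)$ be a Type I solution, either on $[-1,0)$ with $t_i\to0$, or on $(-\infty,-1]$ with $t_i\to-\infty$.
Assume that $\diam(M,\omega(t_i))\leq C\sqrt{|t_i|}$ and $V(\omega(t_i))\geq C^{-1}|t_i|^n$.
Set $\omega_i(t)=|t_i|^{-1}\omega(|t_i|t)$.
After passing to a subsequence, the following hold.

(a) There are a compact complex manifold $(M_\infty,J_\infty)$, a Type I solution $\omega_\infty(t)$ on it for $t\in(-\infty,0)$, and diffeomorphisms $f_i:M_\infty\to M$ such that $f_i^*J\to J_\infty$ and $f_i^*\omega_i\to\omega_\infty$, smoothly on compact subsets of $M_\infty\times(-\infty,0)$.

(b) If $\beta(t)$ is a torsion potential and $m(t_i)$ is bounded, then the forms $|t_i|^{-1}f_i^*\beta(|t_i|t)$ converge in the same way to a torsion potential $\beta_\infty(t)$ along $\omega_\infty(t)$.

(c) If $M_\infty$ is Fano, then $M$ is Fano.
\end{lemma}
\begin{proof}
By \eqref{eq-shi}, the Riemannian curvature of $\omega_i(t)$, the tensor $J$, and all their Levi-Civita derivatives are uniformly bounded on compact time intervals.
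The diameter and volume bounds give a lower bound for the injectivity radius of $\omega_i(-1)$.
The Cheeger-Gromov theorem then provides $M_\infty$ and $f_i$, with smooth convergence at $t=-1$.
The limit $J_\infty$ is integrable because its Nijenhuis tensor vanishes.
By \eqref{eq-PSQ} and \eqref{eq-shi}, all covariant derivatives of $\dd_t\omega_i$ are uniformly bounded on compact time intervals.
So the convergence extends to other times as in \cite[\S2]{Ham2}.
This proves (a).

The operator $\db$ on $(2,0)$-forms has injective symbol, and its coefficients converge smoothly.
Hence elliptic estimates for $\db\beta=-\dd\omega$ bound all derivatives of the rescaled potentials at $t=-1$.
The equation $\dd_t\beta=-\rho^{2,0}$ extends these bounds to other times, and (b) follows.

If $M_\infty$ is Fano, there is a function $u$ such that $e^u\omega_\infty(-1)$ has positive Chern Ricci form.
For large $i$, the same is true of $e^uf_i^*\omega_i(-1)$ with respect to $f_i^*J$.
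So $K_M^{-1}$ is positive, which proves (c).
\end{proof}

\begin{lemma}\label{lem-hodge}
Let $\alpha,\gamma\in H^2(M,\mathbb R)$, and suppose that $(\alpha+s\gamma)^n=O(s^n)$ as $s\to0^+$.
Then $(\alpha+s\gamma)^n=s^n\gamma^n$.
If in addition $\alpha$ and $\gamma$ are of type $(1,1)$ and their span contains a K\"ahler class, then $\alpha=0$.
\end{lemma}
\begin{proof}
Expanding in $s$ shows that $\alpha^j\gamma^{n-j}=0$ for $1\leq j\leq n$, which is the first claim.
A K\"ahler class $\kappa$ in the span then satisfies $\alpha\kappa^{n-1}=\alpha^2\kappa^{n-2}=0$.
So $\alpha=0$ by the Hodge-Riemann bilinear relations.
\end{proof}

\subsection{Finite time extinction}
\begin{proof}[Proof of Theorem \ref{the-extinct}]
Letting $t'\to0$ in Lemma \ref{lem-diam} along a suitable sequence, we get $\diam(M,\omega(t))\leq C\sqrt{|t|}$.
The curvature bound and Bishop's volume comparison give $V(\omega(t))\leq C|t|^n$.
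Condition \eqref{eq-weak} follows from \eqref{eq-PSQ} and \eqref{eq-shi}.
So Theorem \ref{the-HS} provides HS forms $F(t)=\omega(t)+\beta(t)+\bar\beta(t)$ with $\dd_tF=-\rho$.
Their classes are $\alpha+|t|\gamma$, where $\gamma=2\pi c_1(M)$ and $\alpha$ is fixed.

By Lemma \ref{lem-max}, $m(t)$ decreases to a limit $m_0$ as $t\to0$.
In particular $|\beta|$ is bounded, and Lemma \ref{lem-pos} gives
\begin{align*}
V(\omega(t))\leq(\alpha+|t|\gamma)^n\leq CV(\omega(t)).
\end{align*}
By Lemma \ref{lem-hodge}, the middle term equals $|t|^n\gamma^n$.
Hence $\gamma^n>0$ and $V(\omega(t))\geq C^{-1}|t|^n$.

Now apply Lemma \ref{lem-compact} to an arbitrary sequence $t_i\to0$.
The limit satisfies $\max|\beta_\infty(t)|^2=m_0$ for all $t<0$, so it is K\"ahler by Lemma \ref{lem-max}.
Since the sequence was arbitrary, $|t|\max_M|T|^2\to0$.

The K\"ahler classes of the limit have the form $\alpha_\infty+2\pi|t|c_1(M_\infty)$, and $V(\omega_\infty(t))\leq C|t|^n$.
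Lemma \ref{lem-hodge} gives $\alpha_\infty=0$.
So $M_\infty$ is Fano, and $M$ is Fano by Lemma \ref{lem-compact}(c).
Then $\gamma$ is a K\"ahler class, and every class in $H^2(M,\mathbb R)$ is of type $(1,1)$.
Applying Lemma \ref{lem-hodge} once more, we get $\alpha=0$.
\end{proof}

As a consequence, the soliton vector field need not be assumed holomorphic.

\begin{corollary}
Let $\omega$ be a pluriclosed metric on $M$.
Suppose that $(g,H)$ is a shrinking soliton of the generalized Ricci flow, meaning that $(1-\lambda t)\psi_t^*(g,H)$ solves that flow on $[0,1/\lambda)$ for some $\lambda>0$ and diffeomorphisms $\psi_t$ with $\psi_0=\mathrm{id}$.
Then $\omega$ is K\"ahler.
\end{corollary}
\begin{proof}
The generalized Ricci flow on a compact manifold is determined by its initial data \cite[Chapter 5]{GFS}.
So the pluriclosed flow starting at $\omega$ agrees with the given solution, up to diffeomorphisms and a linear change of time, as long as it exists.
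The quantity $K$ is controlled by the Riemannian curvature, $|H|^2$ and the Levi-Civita derivative of $H$.
By Section \ref{sec-reg}, the pluriclosed flow therefore exists until the extinction time.
After translating that time to $0$ and rescaling, it satisfies the hypotheses of Theorem \ref{the-extinct}.
The quantity $|t|\max_M|T|^2$ is constant by self-similarity and tends to $0$, so $T=0$.
\end{proof}

\subsection{Ancient solutions}
\begin{proof}[Proof of Theorem \ref{the-ancient}]
{\bf Case I $c_1(M)^n=0$.}
The metrics $\omega_s=e^{-s}\omega(-e^s)$, $s\geq0$, satisfy $\dd_s\omega_s=-\omega_s+\rho_s^{1,1}$.
By \eqref{eq-PSQ} and \eqref{eq-shi}, the bounds in Proposition \ref{prop-vol} hold uniformly in $s$.
Part (b) of that proposition, with $L=\log|t|$, gives
\begin{align*}
V(\omega(t))=|t|^nV(\omega_L)\leq C|t|^{n-1}(\log|t|)^{2n^2}.
\end{align*}

{\bf Case II $c_1(M)^n\neq0$.}
Since $|\rho|\leq C/|t|$, we have
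\begin{align*}
0<|(2\pi c_1(M))^n|=\Big|\int_M\rho^n\Big|\leq C|t|^{-n}V(\omega(t)).
\end{align*}
Lemma \ref{lem-diam} with $t'=-1$ gives $\diam(M,\omega(t))\leq C\sqrt{|t|}$.
So Lemma \ref{lem-compact} applies to a sequence $t_i\to-\infty$.
The limit is Type I, with diameter at most $C\sqrt{|t|}$ for all $t<0$.
By Theorem \ref{the-extinct}, $M_\infty$ is Fano, and hence so is $M$.
In particular, neither manifold has a non-zero holomorphic $2$-form.

The form $\dd\omega(-1)$ is closed and $\dd$-exact.
By the $\dd\db$-lemma it equals $\dd\db\xi$ for a $(1,0)$-form $\xi$, so $\dd\xi$ is a torsion potential.
Evolve it to obtain $\beta(t)$ for all $t\leq-1$.

We claim that $m(t_i)$ is bounded.
If not, the forms $m(t_i)^{-1/2}|t_i|^{-1}f_i^*\beta(t_i)$ have maximum norm $1$, and along a subsequence their $\db$-derivatives tend to $0$ smoothly.
By elliptic estimates they subconverge to a non-zero holomorphic $2$-form on $M_\infty$, which is impossible.

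Since $m$ is monotone, it has a finite limit $m_{-\infty}=\sup m$ as $t\to-\infty$.
The potential in Lemma \ref{lem-compact}(b) satisfies $\max|\beta_\infty(t)|^2=m_{-\infty}$ for all $t$.
By Lemma \ref{lem-max}, $\omega_\infty$ is K\"ahler.
Then $\beta_\infty$ is holomorphic and hence zero.
So $m_{-\infty}=0$, which gives $\beta\equiv0$ and $\dd\omega(t)=0$.
\end{proof}

\subsection{Two examples}\label{sec-examples}
The first example consists of homogeneous solutions on a Hopf surface (cf.\ \cite{Bol}).

\begin{example}
On $(\mathbb C^2\setminus\{0\})/(z\sim2z)$, let $\ell=\log|z|^2$ and
\begin{align*}
\omega_a=a\I\dd\db\ell+\I\dd\ell\wedge\db\ell,\qquad a>0.
\end{align*}
This metric is pluriclosed, with $\det g=a|z|^{-4}$ and $\eta=-a^{-1}\dd\ell$.
By \eqref{eq-rho}, $\rho=(2-2/a)\I\dd\db\ell$, so the flow becomes $a'=-2+2/a$.
A solution with $a>1$ is ancient, and $a\sim2|t|$ as $t\to-\infty$.
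The metric is locally the product of a line and a Berger sphere with fibres of fixed length and base scaled by $a$.
The form $H$ is a constant multiple of the volume form of that sphere, with $|H|=O(1/a)$.
Hence $K=O(1/a)$.

Taking the product with a shrinking K\"ahler Einstein manifold of dimension $n-2$, we get a non-K\"ahler Type I ancient solution with volume comparable to $|t|^{n-1}$.
So the exponent in Theorem \ref{the-ancient}(b) cannot be lowered.
\end{example}

The second example uses Boulanger's deformation of toric metrics \cite{Bou}.
Its compatibility with the flow was observed in \cite{ASU}.

\begin{example}\label{ex-CP2}
There is a solution on $\mathbb{CP}^2\times(-\infty,0)$ which is not K\"ahler at any time; it is written out in the appendix.
Since $c_1(\mathbb{CP}^2)^2=9$, the Type I condition cannot be dropped from Theorem \ref{the-ancient}(a).
\end{example}

\section{Appendix}
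We carry out the calculations for Example \ref{ex-CP2}.

\subsection{The metrics}
For $t<0$ and $j=0,1,2$, put $\ell_j=3|t|\,|z^j|^2/|z|^2$ and $y_j=\ell_j+t$.
Then $y_0+y_1+y_2=0$.
For $j=1,2$, write $w^j=\log(z^j/z^0)=\frac12x_j+\I\vartheta^j$.
The form $F_0=\sum_{k=1}^2dy_k\wedge d\vartheta^k$ is a multiple of the Fubini-Study form.
Let $g_0$ be its Riemannian metric, and define
\begin{align*}
\Psi_t[z^0:z^1:z^2]=[z^0:e^{y_2/2}z^1:e^{-y_1/2}z^2].
\end{align*}
The fields $\xi_j=\dd/\dd x_j=\frac12\operatorname{grad}_{g_0}y_j$ are globally defined, real holomorphic, and commute.
So at each point, $d\Psi_t$ is the composition of
\begin{align*}
E=\mathrm{id}+dy_2\otimes\xi_1-dy_1\otimes\xi_2
\end{align*}
with a complex linear isomorphism.
Since $E-\mathrm{id}$ is skew-symmetric, $E$ is invertible.
Thus $\Psi_t$ is a covering of $\mathbb{CP}^2$, and hence a diffeomorphism.

Let $W$ be the span of $\xi_1,\xi_2$ at the point.
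Then $W\perp JW$, and $E$ preserves $W$ and is the identity on $W^\perp$.
For $v=v_1+Jv_2+v_3$ with $v_1,v_2\in W$ and $v_3\perp W\oplus JW$, we get
\begin{align*}
F_0(E^{-1}v,E^{-1}Jv)=|E^{-1}v_1|^2+|E^{-1}v_2|^2+|v_3|^2.
\end{align*}
So $F(t)=(\Psi_t^{-1})^*F_0$ is a HS form.
Let $\omega(t)$ be its $(1,1)$-part.

\subsection{The flow equation}
It suffices to check the equation on the open torus orbit.
There $F=\sum_k dy_k\wedge d\vartheta^k$, where $y=y(x,t)$ now denotes the inverse of
\begin{align}\label{eq-xy}
x_1=\log\frac{\ell_1}{\ell_0}+y_2,\qquad x_2=\log\frac{\ell_2}{\ell_0}-y_1,\qquad\ell_j=y_j-t.
\end{align}
Write $\dd_j=\dd/\dd x_j$.
Then $\omega=\I g_{jk}dw^j\wedge d\bar w^k$ with $g_{jk}=\frac12(\dd_jy_k+\dd_ky_j)$.
Let $\mathcal D=g^{ij}\dd_i\dd_j$.
We compute $\eta_k=\frac12\dd_k\log\det g-\frac12\mathcal Dy_k$, so \eqref{eq-rho} gives
\begin{align*}
\rho=-\sum_kd(\mathcal Dy_k)\wedge d\vartheta^k.
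\end{align*}
Hence $\dd_tF=-\rho$ will follow from $\dd_ty=\mathcal Dy$.

Let $U$ be the Hessian of $\sum_{j=0}^2\ell_j\log\ell_j$ in $(y_1,y_2)$, so that $\det U=3|t|/(\ell_0\ell_1\ell_2)$.
By \eqref{eq-xy}, $\dd x/\dd y=U+Z$ with $Z$ constant, non-zero and skew-symmetric.
With $Y=\dd y/\dd x=(U+Z)^{-1}$, we have $g=Y^{\mathsf T}UY$, and so $Yg^{-1}Y^{\mathsf T}=U^{-1}$.
Regarding $x_j$ as a function of $(y,t)$, we also have
\begin{align*}
\frac{\dd x_j}{\dd t}=\frac1{\ell_0}-\frac1{\ell_j}=\frac{\dd\log\det U}{\dd y_j}=U^{ab}\frac{\dd^2x_j}{\dd y_a\dd y_b}.
\end{align*}
Applying $\dd_t-\mathcal D$ to the identity $x=x(y(x,t),t)$ now gives $(U+Z)(\dd_ty-\mathcal Dy)=0$.
So $\omega(t)$ solves \eqref{eq-flow}.

Finally, $F^{2,0}\neq0$ because $Y$ is not symmetric.
If $\omega(t)$ were K\"ahler, $F^{2,0}$ would be a non-zero holomorphic $2$-form on $\mathbb{CP}^2$, which does not exist.

\end{document}
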